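\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\area}{area}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\K}{{\bf K}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\bf F}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\PT}{\mathbb{P}_T}

\begin{document}

\title[Discriminants of periodic geodesics]{Discriminants of periodic geodesics of the modular surface: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic matrix $\gamma\in\SL(2,\Z)$ determines three quadratic orders: $\Z[\gamma]$, the multiplier ring, and the maximal order. Maucourant proved that, for $\gamma$ random in a large ball, the indexes between them have a joint limit law given by an Euler product. We give a short elementary proof. The spectral gap for congruence subgroups is replaced by a second moment bound that comes from the Chinese Remainder Theorem. All the local factors, including those at $2$, come from a single count.
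\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random matrices}

Periodic geodesics of the modular surface correspond to hyperbolic conjugacy classes of $\Gamma=\SL(2,\Z)$, up to sign. Following Maucourant \cite{M}, we sample them with the uniform probability $\PT$ on
$$\Gamma_T=\left\{\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma\;:\;\|\gamma\|=\sqrt{a^2+b^2+c^2+d^2}\leq T\right\},\qquad T\geq2 .$$
Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, and a scalar $s$ is identified with the matrix $sI_2$. The constants implied by $\ll$ and $O(\cdot)$ are absolute.

\subsection{Discriminants}

If $\gamma$ is hyperbolic, that is $|\Tr(\gamma)|>2$, then $\K=\Q[\gamma]$ is a real quadratic field. Let $\mathcal O_\K$ be its ring of integers, let $\mathcal O_\gamma=\K\cap M(2,\Z)$, and put
$$u_\gamma=[\mathcal O_\gamma:\Z[\gamma]],\qquad f_\gamma=[\mathcal O_\K:\mathcal O_\gamma].$$
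The discriminants $\Delta_\gamma$ of $\mathcal O_\gamma$ and $\Delta_\K$ of $\mathcal O_\K$ then satisfy $\Tr(\gamma)^2-4=u_\gamma^2\Delta_\gamma=u_\gamma^2f_\gamma^2\Delta_\K$. An event involving these quantities is understood to include the condition that $\gamma$ is hyperbolic.

To describe the limit law of $(u_\gamma,f_\gamma)$, fix $p$. Let $g_k$ be the order of $\SL(2,\Z/p^k\Z)$, so that $g_0=1$ and $g_k=p^{3k}(1-p^{-2})$ for $k\geq1$. Let $\sigma_k$ be the number of square roots of $1$ mod $p^k$. The sequence $(\sigma_k)_{k\geq0}$ is $1,2,2,\dots$ for odd $p$, and $1,1,2,4,4,\dots$ for $p=2$. For integers $\alpha,\beta\geq0$, put
$$h_p(\alpha,\beta)=\begin{cases}\sigma_\alpha/g_\alpha-\sigma_{\alpha+1}/g_{\alpha+1}&\text{if }\beta=0,\\ \sigma_{\alpha+\beta}\,p^{-3\alpha-2\beta}&\text{if }\beta\geq1,\end{cases}$$
and $\pi_p(\alpha,\beta)=h_p(\alpha,\beta)-h_p(\alpha,\beta+1)$. Our aim is a simpler proof of the main result of \cite{M}.

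\begin{thm}[Maucourant]\label{main}
For all integers $n,m\geq1$,
$$\lim_{T\to+\infty}\PT(u_\gamma=n,\,f_\gamma=m)=q_{n,m},\quad\text{where}\quad q_{n,m}=\prod_p\pi_p(v_p(n),v_p(m)).$$
The numbers $q_{n,m}$ are positive and their sum is $1$.
\end{thm}

This is Theorem 2 of \cite{M}, together with its product formula. Substituting the values of $\sigma_k$ gives the local factors found there, in section 7 for odd $p$ and in appendix A for $p=2$. We also recover the three proportions singled out in \cite{M}, which are about $74\%$, $42\%$ and $32\%$.

\begin{cor}\label{proportions}
As $T\to+\infty$,
\begin{align*}
\PT(\Delta_\gamma=\Tr(\gamma)^2-4)&\to\frac56\prod_{p>2}\Big(1-\frac2{p^3-p}\Big),\\
\PT(\Delta_\gamma=\Delta_\K)&\to\frac{75}{112}\prod_{p>2}\Big(1-\frac{2p}{p^3-1}\Big),\\
\PT(\Z[\gamma]=\mathcal O_\K)&\to\frac7{12}\prod_{p>2}\Big(1-\frac2{p^3-p}-\frac2{p^2}\Big).
\end{align*}
\end{cor}

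For geodesics ordered by length, related densities were obtained earlier by Sarnak \cite{S}, Raulf \cite{R} and Hashimoto \cite{Ha}. Bourgain and Kontorovich \cite{BK} found fundamental discriminants in thin semigroups. Recently, Shparlinski and Xiao \cite{SX} counted square-free values of $\|\gamma\|^2$ by the $\delta$-method.

\subsection{Traces}

The difficulty in Theorem \ref{main} is to show that $\Tr(\gamma)^2-4$ is rarely divisible by the square of a large prime. In \cite{M}, the primes above a small power of $T$ are handled by the divisor bound. The remaining ones are handled by a lattice point count of Nevo and Sarnak \cite{NS}, whose error term is uniform in the level and rests on the spectral gap for congruence subgroups. We show directly that \emph{every} sparse set of traces is unlikely, so the primes need not be split into ranges.

\begin{thm}\label{sparse}
For every integer $M\geq2$, every $T\geq M$ and every finite set $S\subset\Z$,
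$$\PT(\Tr(\gamma)\in S)\ll\frac1{\sqrt M}+M^32^M\sqrt{\frac{|S|}T}.$$
\end{thm}

The idea is the following. Matrices with trace $t$ and lower left entry $c$ come from roots of $X^2-tX+1$ mod $c$. The very large prime factors of $c$ are few, so removing them costs only a bounded factor in the number of roots. For most $c$, what remains is a modulus at most $\sqrt T$. Two such moduli have a common period at most $T$, so the second moment in $t$ is bounded by sums over complete periods.

\subsection{Concluding remarks}

The reduction to three facts in section \ref{deduction} is that of \cite{M}. What changes is the proof of these facts. Theorem \ref{sparse} removes the spectral input. Sections \ref{congruences} and \ref{counting} treat all primes alike, and replace sections 6 and 7 and appendix A of \cite{M}, with their case analysis and computer enumeration at $p=2$. No result of \cite{M} is used.

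Several ingredients are borrowed. Discarding boundedly many large prime factors to shorten a modulus is a device of Erd\H os \cite{E} for divisor sums. Mean squares of trace multiplicities have been studied for conjugacy classes, through the class number formula; see Peter \cite{P}. The description of $u_\gamma$ by scalar reductions appears in \cite{S,Ha,M}, and the count of primitive points on a cone that ends the proof of Proposition \ref{measure} is a standard one, also used in \cite{Ha}.

Like \cite{M}, we use the classical equidistribution of $\Gamma_T$ modulo a fixed integer, without error term. So that no spectral or ergodic theory is hidden in it, we include an elementary proof. It follows the familiar route through Kloosterman sums (compare \cite{BS}). It needs only Kloosterman's fourth moment argument \cite{K} at one prime factor of the modulus, in the spirit of \cite{Ho,KS}.

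\subsection{Plan of the paper}

Section \ref{fixedlevel} states the equidistribution at a fixed level. Section \ref{deduction} deduces Theorem \ref{main} from three facts, which are proved in sections \ref{congruences}, \ref{counting} and \ref{traces}. The last of these contains the proof of Theorem \ref{sparse}. Appendix \ref{appendix} proves the classical statement of section \ref{fixedlevel}, and can be skipped by a reader who accepts it.

\section{Equidistribution at a fixed level}\label{fixedlevel}

\begin{prop}[classical]\label{equid}
For every fixed $N\geq1$ and $\gamma_0\in\Gamma$,
$$\lim_{T\to+\infty}\PT(\gamma\equiv\gamma_0\bmod N)=\frac1{|\SL(2,\Z/N\Z)|}.$$
\end{prop}

Let $\mu_p$ be the Haar probability on $\SL(2,\Z_p)$. A clopen subset $E_p$ of this group is defined by a condition mod $p^k$ for some $k$, and $\mu_p(E_p)$ is the proportion of $\SL(2,\Z/p^k\Z)$ satisfying that condition. Since $\Gamma$ surjects onto $\SL(2,\Z/N\Z)$, the proposition and the Chinese Remainder Theorem give, for fixed $L$ and fixed clopen sets $E_p$,
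\begin{equation}\label{independence}
\lim_{T\to+\infty}\PT(\gamma\in E_p\text{ for all }p\leq L)=\prod_{p\leq L}\mu_p(E_p).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{deduction}

\subsection{Three facts} We will prove the following statements.
\begin{enumerate}
\item There are clopen sets $E_{p,\alpha,\beta}\subset\SL(2,\Z_p)$ such that a hyperbolic $\gamma\in\Gamma$ lies in $E_{p,\alpha,\beta}$ exactly when $v_p(u_\gamma)=\alpha$ and $v_p(f_\gamma)=\beta$.
\item One has $\mu_p(E_{p,\alpha,\beta})=\pi_p(\alpha,\beta)$. For each $p$, these numbers are positive and add up to $1$. Moreover $\pi_p(0,0)=1-O(p^{-2})$.
\item Let $\mathcal B_L$ be the set of $\gamma\in\Gamma$ that are not hyperbolic, or for which $u_\gamma f_\gamma$ has a prime factor $p>L$. Then $\epsilon_L=\limsup_{T\to+\infty}\PT(\mathcal B_L)$ tends to $0$ as $L\to+\infty$.
\end{enumerate}

\subsection{Deduction of the theorem}

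Fix $n,m$, and let $L\geq nm$. By the first fact, outside $\mathcal B_L$ we have $(u_\gamma,f_\gamma)=(n,m)$ if and only if $\gamma\in E_{p,v_p(n),v_p(m)}$ for all $p\leq L$. So (\ref{independence}) and the second fact give
$$\limsup_{T\to+\infty}\Big|\PT(u_\gamma=n,f_\gamma=m)-\prod_{p\leq L}\pi_p(v_p(n),v_p(m))\Big|\leq\epsilon_L .$$
Letting $L\to+\infty$ proves the convergence, by the third fact. The second fact shows that $q_{n,m}>0$. It also shows that the sum of $q_{n,m}$ over the pairs such that $nm$ has no prime factor above $L$ equals $\prod_{p>L}\pi_p(0,0)$, which tends to $1$. \qed

\section{The indexes as congruence conditions}\label{congruences}

We test integrality on the trace and the determinant, rather than on the discriminant. This is why the prime $2$ needs no separate treatment.

\begin{lem}\label{indexes}
Let $\gamma\in\Gamma$ be hyperbolic and let $n\geq1$. Then $n\mid u_\gamma$ if and only if $\gamma$ is scalar mod $n$. Also, $n\mid u_\gamma f_\gamma$ if and only if there is $s\in\Z$ with
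$$n\mid\Tr(\gamma-s),\qquad n^2\mid\det(\gamma-s).$$
\end{lem}

\begin{proof}
Let $\mathcal O=\Z+\Z\omega$ be an order of $\K$ containing $\gamma=x+y\omega$. Then $[\mathcal O:\Z[\gamma]]=|y|$, so $n$ divides this index if and only if $(\gamma-s)/n\in\mathcal O$ for some $s\in\Z$. Now an element of $\K$ lies in $\mathcal O_\gamma$ exactly when its entries are integers, and in $\mathcal O_\K$ exactly when its trace and determinant are integers.
\end{proof}

Fix $p$. Let $U_k$ be the set of $\gamma\in\SL(2,\Z_p)$ that are scalar mod $p^k$, and $W_k$ the set of those for which some $s\in\Z$ satisfies
\begin{equation}\label{witness}
p^k\mid\Tr(\gamma-s),\qquad p^{2k}\mid\det(\gamma-s).
\end{equation}
These sets are clopen, they decrease with $k$, and $U_k\subset W_k$. Put
$$H_{p,\alpha,\beta}=(U_\alpha\setminus U_{\alpha+1})\cap W_{\alpha+\beta},\qquad E_{p,\alpha,\beta}=H_{p,\alpha,\beta}\setminus H_{p,\alpha,\beta+1}.$$
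By the lemma, a hyperbolic $\gamma\in\Gamma$ lies in $H_{p,\alpha,\beta}$ exactly when $v_p(u_\gamma)=\alpha$ and $v_p(f_\gamma)\geq\beta$. This proves the first fact.

\section{Counting matrices modulo prime powers}\label{counting}

\subsection{One count for all primes}

We will use the following remark:
\begin{equation}\label{remark}
\text{if }p^j\mid\tau,\text{ then }\qquad p^{2j}\mid x(\tau-x)\iff p^j\mid x .
\end{equation}
Indeed, if $v_p(x)<j$, then $v_p(\tau-x)=v_p(x)$.

\begin{prop}\label{measure}
For every prime $p$ and all $\alpha,\beta\geq0$, one has $\mu_p(H_{p,\alpha,\beta})=h_p(\alpha,\beta)$.
\end{prop}

\begin{proof}
The group $\SL(2,\Z/p^k\Z)$ contains $\sigma_k$ scalar matrices, so $\mu_p(U_k)=\sigma_k/g_k$. As $H_{p,\alpha,0}=U_\alpha\setminus U_{\alpha+1}$, this settles the case $\beta=0$.

Let $\beta\geq1$ and $k=\alpha+\beta$. Suppose that $s$ satisfies (\ref{witness}), and put $Y=\gamma-s$. For every $\delta\in\Z$,
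$$\det(Y-\delta)=\det Y-\delta(\Tr Y-\delta).$$
By (\ref{remark}), the integer $s+\delta$ satisfies (\ref{witness}) if and only if $p^k\mid\delta$. Taking $\delta=-s$ in the identity gives $1=\det Y+s\Tr Y+s^2$, so $s^2\equiv1\bmod p^k$. Thus $W_k$ is the disjoint union of $\sigma_k$ pieces, one for each square root of $1$ mod $p^k$.

Fix an integer $s$ representing such a root, and work mod $p^{2k}$. Put $\tau=s^{-1}-s$, which is divisible by $p^k$. The corresponding piece is given by $\det Y\equiv0$ and $\Tr Y\equiv\tau$, so it consists of the matrices
$$\gamma=s+\begin{pmatrix}x&b\\c&\tau-x\end{pmatrix},\qquad bc\equiv x(\tau-x)\bmod p^{2k}.$$
If $j\leq k$ and $p^j$ divides $b$ and $c$, then it divides $x$, by (\ref{remark}). Hence $\gamma\in U_j$ if and only if $p^j$ divides $b$ and $c$. Since $\alpha+1\leq k$, the condition $\gamma\in U_\alpha\setminus U_{\alpha+1}$ means that $(x,b,c)=p^\alpha(x',b',c')$, where $x',b',c'$ are residues mod $p^{\alpha+2\beta}$ and $b'$ or $c'$ is a unit. The equation becomes
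$$b'c'\equiv x'(\tau'-x')\bmod p^{2\beta},\qquad\text{where }\tau'=\tau/p^\alpha\equiv0\bmod p.$$

We count its solutions mod $p^{2\beta}$. If $b'$ is a unit, then $x'$ is arbitrary and $c'$ is determined. Otherwise $c'$ is a unit, $x'$ is an arbitrary multiple of $p$, and $b'$ is determined. The total is
$$(1-p^{-1})(p^{4\beta}+p^{4\beta-1})=(1-p^{-2})p^{4\beta}.$$
Each solution has $p^{3\alpha}$ lifts mod $p^{\alpha+2\beta}$. Dividing by $g_{2k}=(1-p^{-2})p^{6\alpha+6\beta}$, we find that each of the $\sigma_k$ pieces contributes $p^{-3\alpha-2\beta}$.
\end{proof}

\subsection{The second fact}

The proposition gives $\mu_p(E_{p,\alpha,\beta})=\pi_p(\alpha,\beta)$. The sum of these numbers telescopes, first in $\beta$ and then in $\alpha$, to $\sigma_0/g_0=1$. For positivity, note that $\sigma_{k+1}\leq2\sigma_k$ and $g_k\leq p^{3k}$. Hence $\pi_p(\alpha,\beta)\geq(1-2p^{-2})h_p(\alpha,\beta)>0$ for $\beta\geq1$, and
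$$\pi_p(\alpha,0)=\frac{\sigma_\alpha}{g_\alpha}-\frac{\sigma_{\alpha+1}}{p^{3\alpha}}\Big(\frac1{p^3-p}+\frac1{p^2}\Big)\geq\frac{\sigma_\alpha}{p^{3\alpha}}\Big(1-\frac2{p^3-p}-\frac2{p^2}\Big)>0 .$$
For $\alpha=0$ this also shows that $\pi_p(0,0)=1-O(p^{-2})$, and the second fact is proved.

\subsection{The three proportions}

Corollary \ref{proportions} follows from Theorem \ref{main}. Since the limit law is a probability, the convergence holds for every set of pairs $(n,m)$. Summing $q_{n,m}$ over the sets $\{n=1\}$, $\{m=1\}$ and $\{n=m=1\}$ gives Euler products with respective factors
$$h_p(0,0)=1-\frac{\sigma_1}{p^3-p},\qquad1-\sum_{\alpha\geq0}\frac{\sigma_{\alpha+1}}{p^{3\alpha+2}},\qquad\pi_p(0,0).$$
It remains to insert the values of $\sigma_k$.

\section{Sparse sets of traces and large prime factors}\label{traces}

Here we prove Theorem \ref{sparse} and deduce the third fact. We use Mertens' estimate \cite[Theorem 425]{HW} in the weak form
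$$\sum_{p\leq z}\frac{\log p}p\ll\log z\qquad(z\geq1).$$

\subsection{The lower left entry}

\begin{lem}\label{columns}
For $T\geq2$ one has $|\Gamma_T|\gg T^2$. For every finite set $B\subset\Z$, the lower left entry $c$ of $\gamma$ satisfies $\PT(c\in B)\ll\sqrt{|B|/T}$.
\end{lem}

\begin{proof}
Let $v\in\Z^2$ be primitive. The second columns completing $v$ to an element of $\Gamma$ are spaced $|v|$ apart on a line at distance $1/|v|$ from the origin. So some completion has norm at most $2|v|$. As there are $\gg T^2$ primitive vectors with $|v|\leq T/2$, the first claim follows.

For $|v|\leq T$, at most $1+2T/|v|\leq3T/|v|$ completions lie in $\Gamma_T$. At most $3T|B|$ of these vectors $v$ have their second coordinate in $B$, and the $j$-th shortest nonzero vector of $\Z^2$ has length $\gg\sqrt j$. So the number of $\gamma\in\Gamma_T$ with $c\in B$ is
\[\ll T\sum_{j\leq3T|B|}j^{-1/2}\ll T\sqrt{T|B|}.\qedhere\]
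\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

For $c\neq0$, let $c^\flat$ be the product of the distinct primes $p\leq T^{1/M}$ dividing $c$. Call an integer $c\in[-T,T]$ \emph{good} if
$$|c|\geq T/M,\qquad j^2\nmid c\ \text{ for all }j>M,\qquad c^\flat\leq\sqrt T .$$

\emph{Step 1: most values of $c$ are good.} Each condition excludes $O(T/M)$ integers. This is clear for the first, and follows from $\sum_{j>M}2T/j^2\leq2T/M$ for the second. For the third, it follows by Markov's inequality from
$$\sum_{0<|c|\leq T}\log c^\flat\leq2T\sum_{p\leq T^{1/M}}\frac{\log p}p\ll\frac TM\log T.$$
By Lemma \ref{columns},
\begin{equation}\label{bad}
\PT(c\text{ is not good})\ll M^{-1/2}.
\end{equation}

\emph{Step 2: shortening the modulus.} Let $\rho_c(t)$ be the number of roots of $X^2-tX+1$ mod $c$. It is multiplicative in $c$, and $\rho_p(t)\leq2$.

Let $c$ be good, and let $r$ be the product of its distinct prime factors. Write $|c|=j^2e$ with $e$ square-free. Then $|c|/r\leq j^2\leq M^2$, so $\rho_c(t)\leq M^2\rho_r(t)$. Moreover $c$ has at most $M$ prime factors above $T^{1/M}$. Therefore
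$$\rho_c(t)\leq M^22^M\rho_{c^\flat}(t).$$
A matrix of $\Gamma_T$ with trace $t$ and lower left entry $c$ is determined by its entry $a$, and $a^2-ta+1=-bc\equiv0\bmod c$. Since $|a|\leq T\leq M|c|$, each root mod $c$ gives at most $3M$ values of $a$. Hence the number of $\gamma\in\Gamma_T$ with trace $t$ and $c$ good is at most $3M^32^MR(t)$, where
$$R(t)=\sum_{c\text{ good}}\rho_{c^\flat}(t).$$

\emph{Step 3: the second moment.} Each nonzero residue mod $p$ is a root of $X^2-tX+1$ for exactly one $t$ mod $p$, and $0$ is never a root. So $\rho_p$ has mean $1-1/p\leq1$ over $\Z/p\Z$, and $\rho_p^2$ has mean at most $2$.

Let $c_1,c_2$ be good. The function $\rho_{c_1^\flat}\rho_{c_2^\flat}$ has period $c_1^\flat c_2^\flat\leq T$. By the Chinese Remainder Theorem, its mean is a product over primes. A prime dividing both $c_1^\flat$ and $c_2^\flat$ contributes at most $2$, and any other prime at most $1$. So the mean is at most the number of positive common divisors of $c_1$ and $c_2$. The integers of $[-2T,2T]$ are covered by complete periods of total length at most $6T$, and thus
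$$\sum_{|t|\leq2T}R(t)^2\leq6T\sum_{c_1,c_2\text{ good}}\ \sum_{j\mid c_1,\;j\mid c_2}1\leq6T\sum_{j\geq1}\Big(\frac{2T}j\Big)^2\ll T^3 .$$

All traces in $\Gamma_T$ lie in $[-2T,2T]$. By Step 2 and the Cauchy--Schwarz inequality, the number of $\gamma\in\Gamma_T$ with $c$ good and $\Tr(\gamma)\in S$ is $\ll M^32^M\sqrt{|S|\,T^3}$. We divide by $|\Gamma_T|\gg T^2$ and add (\ref{bad}). \qed

\subsection{The third fact}

Let $L\geq2$, and let $\gamma\in\mathcal B_L\cap\Gamma_T$ be hyperbolic, of trace $t$. Some prime $p>L$ divides $u_\gamma f_\gamma$, so $p^2$ divides $t^2-4=u_\gamma^2f_\gamma^2\Delta_\K$. As $p$ is odd, $p^2$ divides one of the nonzero integers $t\pm2$, which have absolute value at most $3T$. This leaves at most $12T/p^2$ values of $t$ for each $p$. Adding the five non-hyperbolic traces, we see that the traces of $\mathcal B_L\cap\Gamma_T$ form a set $S$ with
$$|S|\leq5+\sum_{p>L}\frac{12T}{p^2}\ll1+\frac TL .$$
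Theorem \ref{sparse} gives $\epsilon_L\ll M^{-1/2}+M^32^ML^{-1/2}$ for every $M\geq2$. Letting $L\to+\infty$ and then $M\to+\infty$ proves the third fact, and completes the proof of Theorem \ref{main}.

\appendix

\section{An elementary proof of Proposition \ref{equid}}\label{appendix}

Fix $N$, and write $\nu_T(\gamma_0)=\PT(\gamma\equiv\gamma_0\bmod N)$. The group $\Gamma$ surjects onto $\SL(2,\Z/N\Z)$ and is generated by
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad V=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Right multiplication by $J$ preserves the norm, so $\nu_T(\gamma_0J)=\nu_T(\gamma_0)$. It is therefore enough to prove that
\begin{equation}\label{invariance}
\nu_T(\gamma_0V)-\nu_T(\gamma_0)\to0\qquad\text{for every }\gamma_0=\begin{pmatrix}a_0&b_0\\c_0&d_0\end{pmatrix}\in\Gamma .
\end{equation}

\subsection{Fixing the lower left entry}

Let $c\equiv c_0\bmod N$ be nonzero. The matrices $\gamma\equiv\gamma_0\bmod N$ with lower left entry $c$ correspond to the pairs $(a,d)\in\Z^2$ with
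$$a\equiv a_0\bmod N,\qquad d\equiv d_0\bmod N,\qquad ad\equiv1+b_0c\bmod Nc .$$
Let $X_c$ be the set of these pairs mod $Nc$. Since $ad\equiv1\bmod c$, we have $|X_c|\leq N^2|c|$. Replacing $\gamma_0$ by $\gamma_0V$ translates $X_c$ by $(0,c)$, and so does not change $|X_c|$. We ignore any $c$ for which $X_c$ is empty.

Let $P(c)$ be the largest prime $p$ with $v_p(c)=1$, or $1$ if there is none. For each $L$, the integers with $P(c)\leq L$ have density zero, because their upper density is at most $\prod_{p>L}(1-p^{-1}+p^{-2})=0$.

\begin{lem}\label{weyl}
As $P(c)\to+\infty$, the points $(a/c,d/c)$ with $(a,d)\in X_c$ become equidistributed in $(\R/N\Z)^2$.
\end{lem}

\begin{proof}
For $k,l\in\F_p$, let $\Kl(k,l)=\sum_{a\in\F_p^\times}e^{2\pi i(ka+la^{-1})/p}$. By orthogonality, $\sum_{k,l}|\Kl(k,l)|^4$ is $p^2$ times the number of solutions in $\F_p^\times$ of
$$a_1+a_2=a_3+a_4,\qquad a_1^{-1}+a_2^{-1}=a_3^{-1}+a_4^{-1}.$$
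For such a solution, either $a_1+a_2=a_3+a_4=0$, or $a_1a_2=a_3a_4$ and then $\{a_1,a_2\}=\{a_3,a_4\}$. So there are at most $3(p-1)^2$ solutions. If $(k,l)\neq(0,0)$, the $p-1$ distinct pairs $(\lambda k,\lambda^{-1}l)$ give the same sum. Hence $|\Kl(k,l)|^4\leq3p^3$.

Now fix $(k,l)\in\Z^2\setminus\{0\}$, and suppose that $p=P(c)>\max(N,|k|,|l|)$. By the Chinese Remainder Theorem, $X_c$ is the product of the hyperbola $ad=1$ in $\F_p^2$ and of a set of pairs mod $Nc/p$. The mean of $e^{2\pi i(ka+ld)/(Nc)}$ over $X_c$ factors accordingly. One factor is $\Kl(k',l')/(p-1)$ with $(k',l')\neq(0,0)$ in $\F_p^2$, and the other has modulus at most $1$. So the mean is $O(p^{-1/4})$, and Weyl's criterion applies.
\end{proof}

\subsection{Counting in the ball}

With $(x,y)=(a/c,d/c)$, we have
$$\frac\gamma c=\begin{pmatrix}x&xy-c^{-2}\\1&y\end{pmatrix}.$$
So $\|\gamma\|/|c|$ differs by at most $c^{-2}$ from $\varphi(x,y)=\sqrt{(1+x^2)(1+y^2)}$. The sets $\{\varphi\leq r\}$ are bounded and the level sets of $\varphi$ have area zero. In particular, $A(r)=N^{-2}\area\{\varphi\leq r\}$ is continuous.

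By Lemma \ref{weyl}, the number of our matrices with $\varphi(x,y)\leq r$ is $|X_c|(A(r)+o(1))$ as $P(c)\to+\infty$. This is uniform for bounded $r$, because the counts are monotone in $r$ and $A$ is continuous. Note also that $|c|\geq P(c)$. Hence, given $M\geq2$ and $\epsilon>0$, there is $L$ with the following property. Whenever $T/M\leq|c|\leq T$ and $P(c)>L$, the number of $\gamma\in\Gamma_T$ congruent to $\gamma_0$ with lower left entry $c$ is
$$|X_c|\,A(T/|c|)+O(\epsilon N^2T),$$
and the same holds for $\gamma_0V$, with the same main term.

We subtract these two counts and sum over $c$. The values of $c\in[-T,T]$ with $|c|<T/M$ or $P(c)\leq L$ number $O(T/M)+o(T)$, and Lemma \ref{columns} bounds their contribution. Thus
$$\limsup_{T\to+\infty}|\nu_T(\gamma_0V)-\nu_T(\gamma_0)|\ll\epsilon N^2+M^{-1/2}.$$
As $\epsilon$ and $M$ are arbitrary, this proves (\ref{invariance}). \qed

\end{document}
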